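\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fourtree}[1]{%
\begin{tikzpicture}[baseline=-1em,x=2em,y=2em]
\draw[thick] (0,0)--(2.8,0) (0,0)--(0,-0.8) (1,0)--(1,-0.8) (2,0)--(2,-0.8);
\node[circle,draw,fill=white,inner sep=1pt] at (0,0) {$\wedge$};
\node[circle,draw,fill=white,inner sep=1pt] at (1,0) {$\vee$};
\node[circle,draw,fill=white,inner sep=1pt] at (2,0) {$#1$};
\fill (2,-0.55) circle (0.09); \fill (2.55,0) circle (0.09);
\node at (0,-1.1) {$a$}; \node at (1,-1.1) {$c$};
\node at (2,-1.1) {$b_1$}; \node at (3.15,0) {$b_2$};
\end{tikzpicture}}

\title{Classification of read-once lattice equations of polynomial class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
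\maketitle

\begin{abstract}
We consider evolution equations given by a binary tree of lattice operations with a different shift at each leaf, and determine all trees whose solutions have polynomial complexity for arbitrary shifts. Up to duality and two exceptions, they form two infinite families. We solve these families exactly and show that the least number of terms at time $n$ is $\Theta(n^{k-1})$ and $\Theta(n^{2k-1})$ respectively, where $k$ is read off from the tree. For every other tree, it grows faster than any power of $n$.
\end{abstract}

\section{Introduction}
This paper concerns the lattice equation
\begin{equation}\label{evolution}
 u_i^{n+1}=F\cdot u_i^n ,
\end{equation}
where $i$ is a site, $n$ is the time, and the operator $F$ combines $m$ shifts of the site by join, meet and conjugation. Repeated substitution expresses $u_i^n$ by $m^n$ terms of the initial data. The equation is of polynomial class if the lattice laws reduce this number to a polynomial in $n$.

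Ikegami, Takahashi and Matsukidaira introduced the class and solved a number of equations with three neighbouring sites~\cite{ITM}. Kitagawa and Takahashi let the shifts be arbitrary and represented $F$ by a binary tree~\cite{KT}. They solved eight trees with at most three leaves, gave two rules that carry the class over to larger trees, and solved two more trees under the relation $2a=b+c$. No lower bound is proved in either paper. Thus it was left open whether those solutions are the shortest, and which other trees can be solved.

We have two aims. One is to solve larger families of trees, with solutions of optimal order. The other is to prove that no further tree with distinct leaves is of polynomial class for arbitrary shifts. Together they replace the list of~\cite{KT} by a necessary and sufficient condition, stated in section~\ref{sec:class}.

\section{Lattice and operator expression}\label{sec:op}
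The state values lie in a distributive lattice with a conjugation satisfying $\ol{\ol{x}}=x$ and De Morgan's laws. An example is $\mathbf R$ with $\max$, $\min$ and $\ol x=1-x$. We use the notation of~\cite{KT}.
\begin{itemize}
\item A lower case letter is a shift: $a\cdot u_i=u_{i+a}$ and $\ol a\cdot u_i=\ol{u_{i+a}}$. Operators are joined, met and compared pointwise.
\item $GF$ is the composition of $G$ and $F$. A shift commutes with every operator, and $(G_1\vee G_2)F=G_1F\vee G_2F$, and likewise for $\wedge$.
\item All conjugations are moved to the leaves of the tree of $F$. We assume that $F$ is \emph{read-once}, that is, its $m$ leaves carry different letters. All trees listed in~\cite{KT} have this form.
\end{itemize}

By \emph{arbitrary shifts} we mean that no relation is imposed on the letters except commutativity. A site is then a monomial in the letters, or its exponent vector $v\in\mathbf N^m$, and $u_0^n$ is a function of the values $u_v^0$ of total degree $|v|=n$. The \emph{complexity} $L_F(n)$ is the least number of terms in an expression that equals this function in every lattice as above.

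Substituting integers for the letters turns such an expression into a solution in one space dimension. The integers $1,n+1,\dots,(n+1)^{m-1}$ keep all the monomials distinct. Hence $L_F(n)$ is also the largest complexity at time $n$ among all integer shifts. We say that $F$ is of class $P_d$ for arbitrary shifts if $L_F(n)=O(n^d)$.

In the formal solution, $u_v^0$ is conjugated exactly when $v$ has odd degree in the conjugated letters. Put $\hat u_v=\ol{u_v^0}$ in this case and $\hat u_v=u_v^0$ otherwise. Then $u_0^n=g_n(\hat u)$, where $g_n$ is a \emph{monotone formula}, that is, it uses only $\vee$ and $\wedge$. The following argument is familiar from hazard-free circuits~\cite{hazard}.

\begin{lemma}\label{lem:mono}
$L_F(n)$ is the least number of leaves of a monotone formula for the Boolean function $g_n$.
\end{lemma}
\begin{proof}
Two monotone formulas that agree on $\{0,1\}$ agree in every distributive lattice. Conversely, take any expression for $u_0^n$ over $\mathbf R$ and move its conjugations to the leaves. Let every $\hat u_v$ be $1/2$ or $1$, and apply the lattice homomorphism that sends $t\ge1$ to $1$ and $t<1$ to $0$. Each leaf $\ol{\hat u_v}$ becomes $0$. After deleting constants, we have a monotone formula for $g_n$ with no more leaves.
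\end{proof}

The following operations do not increase $L_F(n)$.
\begin{itemize}
\item \emph{Duality.} Exchange $\vee$ and $\wedge$ in $F$. This leaves $L_F(n)$ unchanged.
\item \emph{Merging.} Identify two letters that are both conjugated or both unconjugated. This is a substitution in the solution.
\item \emph{Fixing.} Suppose that a constant $\epsilon\in\{0,1\}$ is a stationary solution, and replace a letter $b$ of $F$ by $\epsilon$. To see that this is allowed, put $u_v^0=\epsilon$ at all sites containing $b$. These sites keep their value, and the other sites obey the new equation.
\end{itemize}

\section{Polynomial class and binary tree}\label{sec:class}
Call a leaf an \emph{anchor} if it is unconjugated and every node above it is $\wedge$. For example, the anchors of $a_1\wedge a_2\wedge(\ol b\vee c)$ are $a_1$ and $a_2$.

\begin{theorem}
Let $F$ be a read-once operator with $k$ anchors.
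\begin{enumerate}
\item If $F=\ol a$ or $F=\ol a\wedge\ol b$, then $L_F(n)=\Theta(1)$.
\item If $k\ge1$ and all other leaves are conjugated, then $L_F(n)=\Theta(n^{k-1})$.
\item Suppose that $k\ge1$ and that exactly one other leaf $c$ is unconjugated. If no subtree branching off the path to $c$ at a $\vee$ node contains a $\wedge$ node, then $L_F(n)=\Theta(n^{2k-1})$.
\end{enumerate}
If neither $F$ nor its dual is of one of these types, then
\begin{equation}\label{super}
 \lim_{n\to\infty}\frac{\log L_F(n)}{\log n}=\infty .
\end{equation}
\end{theorem}

For example, let a dot on a branch denote conjugation, and compare
\[
 \fourtree{\vee}\qquad\text{and}\qquad\fourtree{\wedge}.
\]
The first tree has complexity $\Theta(n)$, while the second is not of polynomial class. The tree $a_1\wedge a_2\wedge(\ol b\vee c)$ has complexity $\Theta(n^3)$. None of these three is covered by~\cite{KT}.

Write $A=a_1\wedge\dots\wedge a_k$ for the meet of the anchors. Below, $N$ denotes a combination of conjugated letters by $\vee$ and $\wedge$, and may be absent. In case 2 we have $F=A\wedge N$.

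Suppose that $k\ge1$ and exactly one other leaf $c$ is unconjugated. Let $M$ be the join of the subtrees that branch off the path to $c$ at $\vee$ nodes. Applying the distribution law along this path gives
\begin{equation}\label{normal}
 F=A\wedge N\wedge(c\vee M),
\end{equation}
where $N$ may share letters with $M$. Since the constant $0$ is stationary, we may fix to $0$ all conjugated letters of the tree that lie outside $M$. Hence
\begin{equation}\label{core}
 L_F(n)\ge L_{A\wedge(c\vee M)}(n).
\end{equation}
The condition of case 3 says that $M$ has the form $B=\ol{b_1}\vee\dots\vee\ol{b_r}$.

Cases 1--3 are proved in section~\ref{sec:red}, and \eqref{super} in sections~\ref{sec:sign} and~\ref{sec:hard}.

\section{Reduction mechanism and exact solutions}\label{sec:red}
\subsection{Classes $P_0$ and $P_{k-1}$}
Case 1 is in~\cite{KT}. It is trivial for $\ol a$. For $F=\ol a\wedge\ol b$ we have $F^2=ab\vee(a^2\wedge b^2)$. Since $a^2F\wedge b^2F\le\ol{a^2b}\wedge\ol{ab^2}=abF$, we get $F^3=abF$.

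The next relation extends the rules of~\cite{KT} for removing conjugated leaves. For $k\ge1$ and any operator $X$, possibly absent,
\begin{equation}\label{remove}
 F=A\wedge N\wedge X\quad\Longrightarrow\quad F^n=(A\wedge X)^{n-1}F .
\end{equation}
Indeed, $F\le a_1$ gives $\ol bF\ge a_1\ol b$ for every letter $b$. Hence $NF\ge a_1N\ge a_1F$, and $NF$ is absorbed in $F^2=AF\wedge NF\wedge XF$. Thus $F^2=(A\wedge X)F$, and \eqref{remove} follows by induction.

In case 2 the solution is therefore $F^n=A^{n-1}F$, which has $O(n^{k-1})$ terms. Fixing all conjugated letters to $0$ turns $F$ into $A$, and $A^n$ depends on $\binom{n+k-1}{k-1}$ initial values. This proves case 2.

\subsection{Class $P_{2k-1}$}
By \eqref{normal} and \eqref{remove}, the solution in case 3 is $F^n=G^{n-1}F$ with $G=A\wedge(c\vee B)$. Put $D=a_1\vee\dots\vee a_k$ and $E=D\vee c$. Let $Y_0$ be the identity and $Y_j=c^j\vee E^{j-1}B$ for $j\ge1$, so that $Y_{j+1}=cY_j\vee D^jB$. We claim that
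\begin{equation}\label{solution}
 G^n=\bigwedge_{j=0}^{n}A^{n-j}Y_j .
\end{equation}
Denote the right-hand side by $\Phi_n$. Then $\Phi_0$ is the identity and $\Phi_{n+1}=A\Phi_n\wedge Y_{n+1}$. Since $G\Phi_n=A\Phi_n\wedge(c\Phi_n\vee B\Phi_n)$, it suffices to show
\begin{equation}\label{sandwich}
 A\Phi_n\wedge Y_{n+1}\le c\Phi_n\vee B\Phi_n\le Y_{n+1}.
\end{equation}
We have $(A\wedge c)^n\le\Phi_n\le A^n$, and $B$ reverses the order. Hence
\[
 D^nB\le B\Phi_n\le E^nB .
\]
Together with $c\Phi_n\le cY_n$, this gives the second inequality of \eqref{sandwich}.

For the first, note that $c\Phi_n$ is the meet of the operators $ecY_j$, where $0\le j\le n$ and $e$ is a monomial of degree $n-j$ in the anchors. Each satisfies
\[
 ecY_j\vee D^nB\ge e(cY_j\vee D^jB)=eY_{j+1}.
\]
The distribution law then gives
\[
 c\Phi_n\vee B\Phi_n\ge\bigwedge_{j=0}^nA^{n-j}Y_{j+1}=A^nY_1\wedge\dots\wedge AY_n\wedge Y_{n+1}\ge A\Phi_n\wedge Y_{n+1},
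\]
which proves \eqref{solution}.

To count terms, let $\alpha,\beta\in\mathbf N^k$ be exponent vectors of the anchors, and put $X_\alpha=a^\alpha c^{n-|\alpha|}$ and $Z_\beta=a^\beta c^{n-1-|\beta|}B$. With the componentwise order, \eqref{solution} reads
\begin{equation}\label{orthant}
 G^n=\bigwedge_{|\alpha|\le n}\Bigl(X_\alpha\vee\bigvee_{\beta\ge\alpha,\ |\beta|<n}Z_\beta\Bigr).
\end{equation}
Fix $\alpha_2,\dots,\alpha_k$, put $p=n-\alpha_2-\dots-\alpha_k$, and write $X_t$ for $X_\alpha$ with $\alpha_1=t$. Let $W_t$ be the join of the $Z_\beta$ with $\beta_1=t$ and $\beta_i\ge\alpha_i$ for $i\ge2$. The corresponding factors of \eqref{orthant} combine into
\[
 X_p\wedge\bigl(W_{p-1}\vee(X_{p-1}\wedge(\cdots(W_0\vee X_0)\cdots))\bigr).
\]
Each $Z_\beta$ occurs here at most once, so there are $O(n^k)$ terms. There are $O(n^{k-1})$ choices of $\alpha_2,\dots,\alpha_k$, and hence $L_F(n)=O(n^{2k-1})$. For $G=a\wedge(\ol b\vee c)$ this is the solution in~\cite{KT}.

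\subsection{Optimality}
By \eqref{core} and merging, it suffices to prove the lower bound in case 3 for $G=A\wedge(c\vee\ol b)$. Then $g_n$ is \eqref{orthant} with independent variables $x_\alpha$ and $z_\beta$ in place of $X_\alpha$ and $Z_\beta$. Take a monotone formula for it with $L$ leaves, and put $h=\lfloor(n-1)/(2k)\rfloor$, where $n$ is large.

For each $1\le i\le k$ and $1\le t\le h$, choose a vector $\beta$ whose $i$-th component is $t$ and whose other components are independent and uniform in $\{h+1,\dots,2h\}$. Call its variable $z_{i,t}$. Set all other $z_\beta$ to $0$, and set $x_\alpha=1$ outside $\{1,\dots,h\}^k$. For every choice, the formula now computes
\[
 \phi(x,z)=\bigwedge_{\alpha\in\{1,\dots,h\}^k}\Bigl(x_\alpha\vee\bigvee_{i=1}^k\ \bigvee_{t\ge\alpha_i}z_{i,t}\Bigr).
\]
Each $z$-leaf survives with probability at most $h^{1-k}$. So for some choice the number $\nu$ of remaining $z$-leaves is at most $Lh^{1-k}$.

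We now contract the formula as in Nechiporuk's argument~\cite{Ne}. The paths from the $z$-leaves to the root form at most $2\nu-1$ unbranched segments. Along each segment the formula acts as $y\mapsto p(x)\vee(q(x)\wedge y)$ with monotone $p$ and $q$. Thus $\phi$ is a monotone function of $z$ and of at most $4\nu$ monotone functions of $x$.

Given $\alpha$, let $z_{i,t}=1$ exactly for $t<\alpha_i$. Let $x^\alpha$ be $1$ exactly at the indices $\ge\alpha$, and let $\tilde x^\alpha$ be $0$ only at $\alpha$. Then $\phi(x^\alpha,z)=1$ and $\phi(\tilde x^\alpha,z)=0$. So one of the $4\nu$ functions is $1$ at $x^\alpha$ and $0$ at $\tilde x^\alpha$. If the same function serves $\alpha'$, then $x^\alpha\not\le\tilde x^{\alpha'}$, which means $\alpha'\ge\alpha$. By symmetry $\alpha'=\alpha$. Therefore $4\nu\ge h^k$ and $L\ge h^{2k-1}/4$. This completes case 3.

\section{Sign change problem}\label{sec:sign}
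The proof of \eqref{super} uses an auxiliary communication problem. Let $[w]=\{1,\dots,w\}$ with $w\ge2$. Alice knows $x\in[w]^\ell$ and Bob knows $y\in[w]^\ell$. Put
\[
 x_0=y_0=1,\qquad x_{\ell+1}=2,\quad y_{\ell+1}=1,\qquad \sigma_i=\sgn(x_i-y_i)\in\{-1,0,1\}.
\]
They exchange bits by a deterministic protocol until they agree on an index $0\le i\le\ell$ with $\sigma_i\ne\sigma_{i+1}$.

This is a variant of the crossing problem of Br\^anzei and Nisan~\cite{BN}, and an ordered analogue of the fork game of Grigni and Sipser~\cite{GS}. From~\cite{GS} we take the plan of giving both players the same set of inputs, and restoring its density by shortening the problem. Gaining density by projecting coordinates away is also used in~\cite{RM}. Logarithms are to base 2.

\begin{lemma}\label{lem:sign}
For every $C$ there is $\ell$ such that, for all large $w$, every protocol exchanges more than $C\log w$ bits on some input.
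\end{lemma}

\subsection{States}
Fix a protocol. A \emph{state of order $s$} consists of the following data:
\begin{itemize}
\item a node of the protocol tree;
\item a nonempty set $I\subseteq\{1,\dots,\ell\}$ whose maximal intervals, called \emph{runs}, have length at least $s$;
\item a nonempty set $S\subseteq[w]^I$ and, for each $p\in S$, inputs $x(p)$ and $y(p)$ that agree with $p$ on $I$.
\end{itemize}
We require that every pair $(x(p),y(p'))$ reaches the node. We also require that each $\sigma_i$ with $i\notin I$ is constant over these pairs, and that adjacent indices outside $I$ have equal signs. The \emph{deficiency} of the state is $\delta=\log(w^{|I|}/|S|)$. Put $\lambda=\frac13\log w$.

If $\delta\le\lambda$, the protocol cannot stop at the node. An answer $i$ is wrong if $i,i+1\notin I$, and it is wrong for $p=p'$ if $i,i+1\in I$. Otherwise exactly one of the two indices is in $I$. That coordinate is not constant on $S$, since $\delta<\log w$. So its sign takes all three values, and the answer is again wrong for some pair.

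The next bit therefore splits $S$ in two. Keeping the larger part, we move one bit down the tree and increase $\delta$ by at most $1$. In the next subsection we prove the following.

\medskip\noindent\textbf{Claim.} \emph{For fixed $\ell$ and large $w$, a state of order $9s^2$ with $\delta\le\lambda$ can be replaced by a state of order $s$ at the same node with $\delta\le0.96\lambda$.}
\medskip

Put $s_0=1$, $s_{j+1}=9s_j^2$ and $\ell=s_R$. Start at the root with $I=\{1,\dots,\ell\}$ and $\delta=0$. Alternately descend $\lfloor0.04\lambda\rfloor$ bits and apply the claim. This gives a path of at least $R\lfloor0.04\lambda\rfloor$ bits. Since $R$ is arbitrary, Lemma~\ref{lem:sign} follows.

\subsection{Reduction of deficiency}
Let the $j$-th \emph{column} be the set of $j$-th elements of all runs. Divide the first $(8s+1)s$ columns into $8s+1$ consecutive blocks of $s$ columns. Call the $4s$ blocks in even positions \emph{test blocks}.

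Let $X$ be uniform on $S$, and let $\Ent$ denote entropy. For disjoint $J,J'\subseteq I$ put
\[
 d(J\mid J')=|J|\log w-\Ent(X_J\mid X_{J'})\ge0,\qquad d(J)=d(J\mid\emptyset),
\]
\[
 \psi(J)=d(J\mid I\setminus J)=\delta-d(I\setminus J).
\]
Then $\psi(\emptyset)=0$ and $\psi$ is nondecreasing. It is submodular because entropy is.

\medskip\noindent\emph{Case (a): some test block $J$ has $\psi(J)\le0.9\lambda$.}
For $q\in[w]^{I\setminus J}$, let $S_q\subseteq[w]^J$ be the fibre of $S$ over $q$. Then $\psi(J)$ is the mean of $\log(w^{|J|}/|S_q|)$ at $q=X_{I\setminus J}$. By Markov's inequality, with probability at least $1/19$ the fibre has density at least $\rho=2^{-0.95\lambda}$. The set $Q$ of such $q$ therefore has density at least $2^{-\lambda}/19$.

We take $J$ as the new $I$. In each run, the indices to the left of $J$ must receive the sign of the index just before the run. Those to the right must receive the sign of the index just after it. Let $\tau\in\{-1,0,1\}^{I\setminus J}$ be this vector of signs. If $\tau=0$, we use one fibre $S_q$ with $q\in Q$ for both players.

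Otherwise, the lines of direction $\tau$ divide $[w]^{I\setminus J}$ into at most $\ell w^{|I\setminus J|-1}$ classes. One of them contains points $q_1,\dots,q_\mu$ of $Q$, listed in the direction $\tau$, with
\[
 \mu\ge w2^{-\lambda}/(19\ell)\ge2/\rho
\]
for large $w$. For $1\le t<\mu$ put
\[
 S^{(t)}=(S_{q_1}\cup\dots\cup S_{q_t})\cap(S_{q_{t+1}}\cup\dots\cup S_{q_\mu}).
\]
A point lying in $j$ of the fibres lies in at least $j-1$ of these sets. Their densities thus sum to at least $\mu\rho-1\ge\mu\rho/2$, and some $S^{(t)}$ has density at least $\rho/2$.

Take this set as the new $S$. Alice extends each of its points to the old $S$ by some $q_j$ with $j>t$, and Bob by some $q_j$ with $j\le t$. The signs on $I\setminus J$ are then $\tau$, and the deficiency is at most $0.95\lambda+1$.

\medskip\noindent\emph{Case (b): every test block has $\psi>0.9\lambda$.}
If a set has $\psi<0.6\lambda$, adding a test block raises $\psi$ by more than $0.3\lambda$. By submodularity, adding a suitable column of that block raises it by more than $0.3\lambda/s$. Taking at most one column from each of $2s$ test blocks, we obtain $K_1$ with $\psi(K_1)\ge0.6\lambda$. The other $2s$ test blocks give $K_2$ with the same property.

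Put $K=K_1\cup K_2$ and $I'=I\setminus K$. The runs of $I'$ have length at least $s$, and both neighbours of each index in $K$ lie in $I'$. Hence any constant signs on $K$ are admissible.

Let $X'$ be a copy of $X$ that agrees with it on $I'$ and is conditionally independent of it given $X_{I'}$. For $i\in K$ put $\Lambda_i=\max(1,|X_i-X_i'|)$. Given $X$ and $X'$, choose the numbers $\theta_i$ independently and uniformly among the $\Lambda_i$ consecutive integers beginning with $\min(X_i,X_i')$. Let
\[
 \Theta=\bigl(\sgn(X_i-X_i'),\,\theta_i\bigr)_{i\in K}.
\]
Fix a value of $\Theta$ for which the set $S'$ of possible values of $X_{I'}$ is largest. For each $p\in S'$ choose an outcome with this $\Theta$ and with $X_{I'}=p$. Give Alice $x(X)$ and Bob $y(X')$.

If the sign recorded at $i$ is $1$, then $X_i>\theta_i\ge X_i'$ in all these outcomes. The sign $-1$ is symmetric, and for the sign $0$ we have $X_i=X_i'=\theta_i$. Thus the signs on $K$ are constant over all pairs, and we have a state of order $s$.

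It remains to estimate its deficiency. We have $\log|S'|\ge\Ent(X_{I'}\mid\Theta)$, and
\[
 \Ent(X_{I'})-\Ent(X_{I'}\mid\Theta)\le\Ent(\Theta)-\Ent(\Theta\mid X,X')
 \le\sum_{i\in K}\bigl(\log(3w)-\mathbf E\log\Lambda_i\bigr).
\]
Since $\sum_{|j|<w}1/\max(1,|j|)\le3+2\ln w$, conditional independence and Gibbs' inequality give
\[
 \Ent(X_i\mid X_{I'})=\Ent(X_i-X_i'\mid X_{I'},X_i')\le\Ent(X_i-X_i')
 \le\mathbf E\log\Lambda_i+\log(3+2\ln w).
\]
Up to an error $O(\ell\log\log w)$, the new deficiency is therefore at most
\begin{align*}
 d(I')+\sum_{i\in K}d(\{i\}\mid I')
 &\le d(I')+d(K_1\mid I')+d(K_2\mid I')\\
 &\le d(I'\cup K_1)+d(I'\cup K_2)\\
 &=2\delta-\psi(K_2)-\psi(K_1)\le0.8\lambda .
\end{align*}
In both cases the deficiency is at most $0.96\lambda$ for large $w$. The claim is proved.

\section{Equations outside the polynomial class}\label{sec:hard}
\subsection{Certificates and paths}
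An \emph{$\epsilon$-certificate} assigns $0$ or $1$ to some initial sites so that every binary completion gives $u_0^n=\epsilon$. Two certificates \emph{conflict} at a site if they assign different values to it.

If Alice has a $1$-certificate and Bob has a $0$-certificate, they can find a conflict with $O(\log L_F(n))$ bits. To see this, we use the fact that a monotone formula with $L$ leaves is equivalent to one of depth $O(\log L)$~\cite{We}. Apply it to $g_n$ by Lemma~\ref{lem:mono}. Alice completes her certificate by $\hat u_v=0$, and Bob completes his by $\hat u_v=1$. As in~\cite{KW}, they descend the formula, at one bit per node, through nodes of value $1$ for Alice and $0$ for Bob. The leaf they reach is a conflict.

Put $h=40(\ell+1)w$ and let $e_1,e_2$ be the unit vectors of the plane. We encode $x$ by a path $\xi_0,\dots,\xi_h$ from the origin with steps $e_1$ and $e_2$. It passes through
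\[
 \xi_{40iw}=20\,(iw+x_i-1,\ iw-x_i+1)\qquad(0\le i\le\ell+1).
\]
In \emph{stage $i$}, from the $i$-th of these points to the next, it takes all its steps $e_1$ first. Encode $y$ in the same way by $\eta_0,\dots,\eta_h$. Let $\Delta_t$ be the first coordinate of $\xi_t-\eta_t$, so that $\Delta_h=20$.

In stage $i$ the first coordinate of $\xi_t$ is
\[
 \min\bigl(20(x_i-1)+t-20iw,\ 20(x_{i+1}-1)+20(i+1)w\bigr).
\]
So $\Delta_t$ lies between $20(x_i-y_i)$ and $20(x_{i+1}-y_{i+1})$. Consequently,
\begin{equation}\label{gap}
 \sigma_i=\sigma_{i+1}\quad\Longrightarrow\quad
 \text{in stage $i$, either $\Delta_t=0$ for all $t$ or $|\Delta_t|\ge20$ for all $t$.}
\end{equation}
Distance in the plane means the sum of the absolute differences of the coordinates. If $\xi_t$ is within distance $r$ of $\eta_{t'}$, then $|t-t'|\le r$, and so $|\Delta_t|\le2r$.

\begin{lemma}\label{lem:transfer}
Suppose that, for all $\ell,w$ and $n\ge7h$, we can attach a $1$-certificate to each $x$ and a $0$-certificate to each $y$ so that any conflict lets Alice name an index $i$ with $\sigma_i\ne\sigma_{i+1}$. Then \eqref{super} holds.
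\end{lemma}
\begin{proof}
The sign change problem is solved with $O(\log L_F(n)+\log(\ell+1))$ bits, with an absolute constant. Apply Lemma~\ref{lem:sign} with $w=\lfloor n/(280(\ell+1))\rfloor$ and arbitrarily large $C$.
\end{proof}

\subsection{Crossing of paths}
The solution can be described by a game with a token that starts at site $0$. Alice begins in the $\vee$-role and Bob in the $\wedge$-role. In one step they descend the tree of $F$, each choosing the branch at the nodes of his or her role. The token moves by the letter of the leaf reached, and the roles are exchanged if that leaf is conjugated. After $n$ steps, the player in the $\vee$-role wins if the initial value under the token is $1$, and otherwise loses.

By induction on $n$, Alice can force a win if $u_0^n=1$, and Bob can if $u_0^n=0$. The final site determines the final roles. So a player who can force the final site into some set has a certificate supported on that set.

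Call a set of leaves \emph{decisive} if one of the roles can force a step to end in it. If a set is not decisive, then each role can force its complement. Let $T_+$ be the set of unconjugated leaves.

\begin{lemma}\label{lem:cross}
Each of the following conditions implies \eqref{super}.
\begin{itemize}
\item[(i)] There is a minimal decisive set $T$ with $|T|\ge2$, and either $T\subseteq T_+$ or $T_+$ is not decisive.
\item[(ii)] $F=\ol a\wedge\ol b\wedge\ol c$.
\end{itemize}
\end{lemma}
\begin{proof}
Extend Alice's path forever by steps $e_1$, and Bob's by steps $e_2$. Then $\Delta_t\ge20$ for $t\ge h$. Translate Bob's path by $(10,-10)$. Let $\Gamma$ be the union of the translated path and the half-plane in which the second coordinate is at least $2h$.

(i) By duality, assume that the $\wedge$-role can force $T$. Split $T$ into nonempty sets $T_1$ and $T_2$. Project the sites linearly to the plane by sending the letters of $T_j$ to $e_j$ and all others to $0$. Neither $T_1$ nor $T_2$ is decisive. So each player, in either role, can restrict the next move to $\{0,e_1\}$, or alternatively to $\{0,e_2\}$. Thus Alice can keep the token on her path, and Bob can keep it in $\Gamma$ once it is there.

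Until then, Bob forces $T$ whenever he has the $\wedge$-role. If $T\subseteq T_+$, he never loses this role. If $T_+$ is not decisive, he regains it in one step by forcing a conjugated leaf. In both cases the token moves in the plane at least once in every two steps.

Compare the token with the point of Bob's translated path that has the same sum of coordinates. The token starts to the left of this point, and the difference of their first coordinates changes by at most $1$ per move. So the token stays on the left until it meets the path. The first coordinate on this path is at most $h$. Hence the token is in $\Gamma$ after at most $3h$ nonzero moves. For $n\ge7h$, we obtain certificates whose sites project to Alice's path and to $\Gamma$ respectively.

(ii) Here the players choose the letters alternately, Bob first. Project $a,b,c$ to $\frac12(-1,1)$, $\frac12(1,-1)$, $\frac12(1,1)$. The pairs $ab$, $bc$, $ac$ then move the token by $0$, $e_1$, $e_2$. Any two of these pairs together contain all three letters. So a player can answer each letter of the opponent in such a way that the two letters make a move in any prescribed two-element subset of $\{0,e_1,e_2\}$.

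Each player follows the plan of (i) with the sum of his or her completed pairs, Bob using $\{e_1,e_2\}$ to reach $\Gamma$. At most one letter remains unpaired for Alice and at most two for Bob. Thus the certificates project to within distance $1$ of Alice's path and distance $2$ of $\Gamma$.

In both cases a conflict lets Alice find a point $\xi_t$ within distance $3$ of $\Gamma$. Her path stays at height at most $h$, so this point is within distance $3$ of Bob's translated path. Hence $|\Delta_t-10|\le6$. Then $t<h$, and by \eqref{gap} a stage containing $t$ has a sign change. Lemma~\ref{lem:transfer} applies.
\end{proof}

\subsection{Wires}
Now let $F=a\wedge G$, where $a$ is the only anchor. At a fixed time $n$ we may omit the exponent of $a$ from the label of a site. The equation becomes $u_v^{s+1}=u_v^s\wedge G\cdot u_v^s$, and zeros persist.

\begin{lemma}\label{lem:wire}
Each of the following conditions implies \eqref{super}.
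\begin{itemize}
\item[(i)] $G$ has at least two unconjugated leaves $c_1,c_2$, and $G$ has the value $1$ whenever all its conjugated leaves have the value $1$.
\item[(ii)] $G=c\vee(\ol{b_1}\wedge\ol{b_2})$.
\end{itemize}
\end{lemma}
\begin{proof}
Project the sites to the plane by the exponents of $c_1,c_2$ in (i), and of $b_1,b_2$ in (ii). For every path and every $\epsilon$, we construct an $\epsilon$-certificate valid for $n\ge h$. It consists of a part common to all the certificates and of pieces numbered $0,\dots,h$. Piece $t$ lies over points within distance $1$ of $\xi_t$. For $t<h$ it depends only on $t$, $\xi_t$ and $\xi_{t+1}$.

This suffices. A conflict must lie in some piece $t$ of Alice and in some piece of Bob. Hence $|\Delta_t|\le4$ and $t<h$. Suppose that the stage containing the step from $t$ to $t+1$ had no sign change. By \eqref{gap} the two paths would coincide in that stage. Then piece $t$ would also belong to Bob's certificate, which excludes the conflict. So Alice can name this stage, and Lemma~\ref{lem:transfer} applies.

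(i) Let $b$ range over the conjugated letters. By hypothesis, a site $v$ is stationary if all sites $v+b$ have the value $0$. The common part assigns $0$ to all sites of degree at least $2$ in the conjugated letters. All sites of degree $1$ in these letters are then stationary.

Regard the path as a sequence of sites, and let $\xi_{t+1}=\xi_t+c_i$. Since $G$ is read-once, its other leaves can be given values for which $G$ equals the value of the leaf $c_i$. Piece $t$ consists of the following assignments:
\begin{itemize}
\item the value $1$ at $\xi_t$;
\item the required values at the sites $\xi_t+b$ and $\xi_t+c'$, where $c'\ne c_i$ ranges over the unconjugated letters of $G$;
\item the value $0$ at every $\xi_t+c'+b$, which makes $\xi_t+c'$ stationary.
\end{itemize}
Piece $h$ assigns $\epsilon$ to $\xi_h$ and $0$ to every $\xi_h+b$. The sites $\xi_t$ and $\xi_t+c'$ are pairwise distinct, so no site is assigned twice. We obtain $u_{\xi_t}^{s+1}=u_{\xi_t}^s\wedge u_{\xi_{t+1}}^s$ for $t<h$, and $\xi_h$ is stationary. Hence $u_0^n=\epsilon$ for $n\ge h$.

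(ii) Write a site as $(\xi,z)$, where $z\ge0$ is the exponent of $c$. Let $\zeta_t$ be the one of $\xi_t+e_1$ and $\xi_t+e_2$ that differs from $\xi_{t+1}$. The common part is empty. For $t<h$, piece $t$ is
\[
 u^0_{\xi_t,z}=\begin{cases}1&(z<h-t)\\0&(z=h-t),\end{cases}
 \qquad
 u^0_{\zeta_t,z}=\begin{cases}0&(z=0)\\1&(z\ge1).\end{cases}
\]
Piece $h$ is $u^0_{\xi_h,z}=\epsilon$ for all $z$. No site is assigned twice, and the lines over $\zeta_t$ and $\xi_h$ are stationary.

Over $\xi_t$ with $t<h$, the equation therefore becomes
\begin{align*}
 u^{s+1}_{\xi_t,z}&=u^s_{\xi_t,z}\wedge u^s_{\xi_t,z+1}\qquad(z\ge1),\\
 u^{s+1}_{\xi_t,0}&=u^s_{\xi_t,0}\wedge\bigl(u^s_{\xi_t,1}\vee\ol{u^s_{\xi_{t+1},0}}\bigr).
\end{align*}
By the first line, $u^s_{\xi_t,1}$ is $1$ for $s<h-t-1$ and $0$ afterwards. By the second, $u^s_{\xi_t,0}=1$ for $s\le h-t-1$. Downward induction on $t$ now shows that $u^s_{\xi_t,0}$ is constant for $s\ge h-t$, and is conjugate to the final value at $(\xi_{t+1},0)$. Since $h$ is even, $u_0^n=\epsilon$ for $n\ge h$.
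\end{proof}

\subsection{Completion of the classification}
Let neither $F$ nor its dual belong to cases 1--3. Then $m\ge2$, and by duality we may assume that the root is $\wedge$. A single leaf is decisive exactly when all nodes above it are $\wedge$.

Suppose first that $F$ has no anchor.
\begin{enumerate}
\item If $T_+$ is decisive, it contains a minimal decisive set. This set is not a single leaf, so Lemma~\ref{lem:cross}(i) applies.
\item If $T_+$ is not decisive and $F$ has a $\vee$ node, take the leaves below a highest such node. They form a decisive set containing no decisive single leaf. Lemma~\ref{lem:cross}(i) applies to a minimal decisive subset.
\item If $F$ has no $\vee$ node, it is a meet of $m\ge3$ conjugated letters. Merge letters until three remain, and use Lemma~\ref{lem:cross}(ii).
\end{enumerate}

Suppose next that $F=A\wedge G$ has anchors, where $G$ consists of the other leaves. Since case 2 is excluded, $G$ has an unconjugated leaf.
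\begin{enumerate}
\setcounter{enumi}{3}
\item If the unconjugated leaves of $G$ form a decisive set, Lemma~\ref{lem:cross}(i) applies as in item 1.
\item If they do not, the $\vee$-role can avoid them. So $G$ has the value $1$ whenever its conjugated leaves do. If $G$ has at least two unconjugated leaves, merge the anchors and use Lemma~\ref{lem:wire}(i).
\item Finally let $G$ have exactly one unconjugated leaf $c$. Since case 3 is excluded, $M$ in \eqref{normal} contains a $\wedge$ node. By \eqref{core} and merging, we pass to $a\wedge(c\vee M)$. Both constants are stationary for this operator, and remain so when letters of $M$ are fixed. Keep one leaf on each side of the $\wedge$ node, and fix the others so that $M$ becomes $\ol{b_1}\wedge\ol{b_2}$. Then use Lemma~\ref{lem:wire}(ii).
\end{enumerate}
Thus \eqref{super} holds in every case, and the theorem is proved.

\section{Concluding remarks}
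We have determined the read-once trees of polynomial class for arbitrary shifts, with their solutions and exact orders. In particular, every integer $d\ge0$ occurs as the exact order, and no intermediate polynomial order occurs. We close with the relation to earlier results and the limits of the theorem.

All trees solved in~\cite{KT} without a relation among the shifts are contained in cases 1--3, and the orders of their solutions are optimal. The two trees solved there under $2a=b+c$, namely $a\wedge(b\vee c)$ and $\ol a\wedge\ol b\wedge\ol c$, satisfy \eqref{super}. So the relation cannot simply be dropped.

For fixed integer shifts, many monomials coincide and the complexity can be lower. Any power of $A$ or $E$ up to the $n$-th then has $O(n)$ distinct terms. Hence every equation of case 2 has $O(n)$ terms, and by \eqref{solution} every equation of case 3 has $O(n^3)$ terms, with constants depending on the shifts. Our lower bounds concern estimates uniform in the shifts, and do not decide the class for a particular choice. For instance, the trees of the four equations singled out as unconfirmed in~\cite{ITM} all satisfy \eqref{super}. A polynomial solution of any of them must therefore use the special values $-1,0,1$ of the shifts.

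The proof of Lemma~\ref{lem:mono} uses only the initial values $0$, $1/2$ and $1$, and allows real constants as leaves. The lower bounds thus hold already for real-valued solutions written with $\max$, $\min$, $1-x$ and constants. They do not apply to expressions valid only for binary data, where $x\wedge\ol x=0$ is available. We have not determined the exact growth in \eqref{super}, nor classified trees in which a letter is repeated.

\end{document}
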